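\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14cm,21cm}]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{On abelian groups of odd order which are automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian $p$-group, $p$ odd, having $n_i$ cyclic factors of order at least $p^i$. We prove that if $A$ is the automorphism group of a finite group, then the numbers $n_i>1$ are the termwise products of two non-increasing sequences of integers greater than $1$, subject to two restrictions on the factor $2$. We prove that this condition is also sufficient when the least of these numbers exceeds $100$. It follows that $P(N)^{1/\sqrt3+o(1)}$ of the $P(N)$ abelian groups of order $p^N$ are automorphism groups of finite groups.
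\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $p$ is an odd prime. An automorphism of a group $G$ is \emph{central} if it acts trivially on $G/\Z(G)$. If $\Aut(G)$ is abelian, then $G$ has class at most $2$ and all its automorphisms are central. We write $\C_n$ for the cyclic group of order $n$. For an additively written abelian $p$-group $H$, we put $\Omega_i(H)=\{x\in H\mid p^ix=0\}$ and denote by $r_i(H)$ the number of cyclic factors of $H$ of order at least $p^i$. The numbers $r_i(H)$ determine $H$, and $r_i(\Hom(H,K))=r_i(H)r_i(K)$.

The study of non-abelian groups with abelian automorphism group goes back to a question of H. Hilton \cite{Hi08} from 1908, and to the example of order $64$ with which G. A. Miller \cite{Mi13} answered it in 1913. In 1965, J. E. Adney and T. Yen \cite{AY65} determined when the central automorphisms of a purely non-abelian $p$-group of class $2$ commute. Groups of odd order with elementary abelian automorphism group were given by H. Heineken and H. Liebeck \cite{HL74} in 1974, by D. Jonah and M. Konvisser \cite{JK75} and B. Earnley \cite{Ea75} in 1975, and by M. Morigi \cite{Mo94} in 1994. Morigi realized $\C_p^{12}$, and P. Hegarty \cite{He95} and G. Ban and S. Yu \cite{BY98} showed that no smaller non-trivial abelian $p$-group is an automorphism group. Examples in which $\Aut(G)$ is abelian but not elementary are contained in a remark in \cite{JK75}. Further ones are due to V. K. Jain and M. K. Yadav \cite{JY12}, to these authors with P. K. Rai \cite{JRY13}, and to A. Caranti \cite{Ca15}. The survey \cite{KY17} describes this work in detail.

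These results give families of examples and lower bounds. They do not suggest an answer to the following problem, which underlies them.

\vspace{.15in}
\noindent{\bf Problem.} \emph{Which abelian groups of odd order are automorphism groups of finite groups?}
\vspace{.15in}

We show that the answer is governed by an arithmetic condition which does not depend on the prime. Let $A$ be a non-cyclic abelian $p$-group of exponent $p^d$, put $n_i=r_i(A)$, and let $b$ be the largest index with $n_b>1$. We call $n_b$ the \emph{top rank} of $A$. Notice that $d>b$ precisely when $A$ has only one cyclic factor of the largest order. We say that $A$ is \emph{admissible} if there are integers $\alpha_1\ge\dots\ge\alpha_b$ and $\zeta_1\ge\dots\ge\zeta_b$ such that
\begin{enumerate}
\item $n_i=\alpha_i\zeta_i$ and $\alpha_i\ge\zeta_i\ge2$ for $1\le i\le b$;
\item $\alpha_i$ is even whenever $\zeta_i=2$;
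\item $\zeta_b\ge3$ if $d>b$.
\end{enumerate}
Cyclic groups are not admissible. The following theorem is proved in Section 3.

\begin{thma}
Let $G$ be a finite group such that $\Aut(G)$ is abelian of odd order. Then every non-trivial Sylow subgroup of $\Aut(G)$ is admissible.
\end{thma}

Our main result, proved in Sections 4 and 5, is that there is no other obstruction once the top rank is large.

\begin{thmb}
Let $p$ be an odd prime and let $A$ be an abelian $p$-group of top rank greater than $100$. Then $A$ is the automorphism group of a finite group if and only if $A$ is admissible. In that case $A\cong\Aut(G)$ for a $p$-group $G$ of class $2$.
\end{thmb}

Taking direct products, we see that the two theorems solve the problem for every abelian group of odd order whose non-cyclic Sylow subgroups have top rank greater than $100$. There is no restriction on the exponent, or on the number of different orders among the cyclic factors. For instance, $\C_{p^2}^{121}\times\C_p^{m}$ is an automorphism group if and only if $121+m$ is a product of two integers greater than $10$. Again, $\C_{p^2}^{104}\times\C_p^{55}$ is an automorphism group, while $\C_{p^3}\times\C_{p^2}^{103}\times\C_p^{55}$ is not.

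Some hypothesis on the top rank is needed, since $\C_p^8$ is admissible but is excluded by \cite{He95,BY98}. We do not claim that $100$ is the best bound. We do not determine which admissible groups of top rank at most $100$ occur, and we do not treat automorphism groups of even order. The two theorems nevertheless determine the growth of the number of abelian automorphism groups, as we show in Section 6.

\begin{corc}
Let $a_p(N)$ be the number of abelian groups of order $p^N$ which are automorphism groups of finite groups. Then, uniformly in the odd prime $p$,
\[
\log a_p(N)=\tfrac{\pi}{3}\sqrt{2N}+O(N^{1/3}\log N).
\]
In particular $a_p(N)=P(N)^{1/\sqrt3+o(1)}$, where $P(N)$ is the number of all abelian groups of order $p^N$.
\end{corc}

We study automorphisms through the pairs of additive maps which preserve commutators and powers, as is done in \cite{Ea75,Ca15}. The idea of coding a group of class $2$ by a graph goes back to \cite{HL74}. The main difficulty here is that the orders of all generators are prescribed and may all be different.

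\section{Lie rings and central automorphisms}

By the correspondence of R. Baer \cite{Ba38}, the rule $x+y=xy[y,x]^{1/2}$ turns the $p$-groups of class at most $2$ into the Lie rings of $p$-power order and class at most $2$. The group and the Lie ring have the same automorphisms, center and derived subgroup, and powers become multiples. We therefore work with Lie rings. A \emph{basis} of an abelian $p$-group consists of generators of the factors in a decomposition into cyclic groups. The order of $x$ is denoted by $o(x)$.

Let $1\le b\le d$. Let $L$ be a Lie ring of $p$-power order, let $Y$ be a central subgroup containing $[L,L]$, and put $X=L/Y$. We call $(L,Y)$ a \emph{standard pair} if $Y$ and $[L,L]$ have exponent $p^b$, and $X$ has a basis of the following kind. If $d=b$, all its members have order at most $p^b$. If $d>b$, this holds with the exception of one member $\ell$, which has order $p^d$ and whose lifts to $L$ have order $p^{d+b}$.

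The bracket induces an alternating biadditive map $\beta\colon X\times X\to Y$. We write $\tilde x$ for a lift of $x\in X$ to $L$. For each basis element $x$ we fix a lift and put $\pi(x)=o(x)\tilde x\in Y$. The data $X,Y,\beta,\pi$ give a presentation of $L$, and any such data define a Lie ring. A pair $(g,h)\in\Aut(X)\times\Aut(Y)$ is \emph{compatible} if it is induced by an automorphism of $L$ which preserves $Y$. By the presentation, this is the case if and only if, for all basis elements $x,x'$,
\begin{align}
\beta(gx,gx')&=h\beta(x,x'),\label{br}\\
o(x)\,\widetilde{gx}&\equiv h\pi(x) \pmod{o(x)Y}.\label{pw}
\end{align}

The subgroup $I=Y+p^bL$ is central. We put $C(L)=\{1+\theta\mid\theta\in\Hom(X,I)\}$, where $\theta$ is regarded as an endomorphism of $L$.

\begin{lemma}\label{central}
Let $(L,Y)$ be a standard pair. Then $C(L)$ is an abelian $p$-group of automorphisms of $L$, of exponent $p^d$, with
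\[
r_i(C(L))=r_i(X)r_i(Y)\quad(i\le b),\qquad r_i(C(L))=1\quad(b<i\le d).
\]
It acts trivially on $Y$, on $X/p^bX$ and on $\Omega_b(X)$.
\end{lemma}

\begin{proof}
If $d=b$, then $I=Y$ and $C(L)\cong\Hom(X,Y)$. Let $d>b$. Then $I=Y+\gen{p^b\tilde\ell}$ has exponent $p^d$, the group $p^bI$ is cyclic, and $\Omega_b(I)=Y$. So $\Hom(X,I)$ has the stated invariants, and each $\theta$ maps $\Omega_b(X)$ into $Y$. This also gives the last assertion.

Write $\theta(\ell)\equiv m_\theta p^b\tilde\ell \pmod Y$. Evaluating on the basis, we get $\theta\theta'=m_{\theta'}p^b\theta$. This map sends $\ell$ to $m_\theta m_{\theta'}p^{2b}\tilde\ell$ and kills the other basis elements. Hence $\theta$ is nilpotent, $\theta\theta'=\theta'\theta$, and $C(L)$ is an abelian group of automorphisms. With $q=m_\theta p^b$ we have $(1+\theta)^n=1+\sum_{j\ge1}\binom njq^{j-1}\theta$. As $p$ is odd, the coefficient of $\theta$ has the same $p$-part as $n$. So the abelian groups $C(L)$ and $\Hom(X,I)$ have the same number of elements of each order, and are isomorphic.
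\end{proof}

We need one implication of \cite[Theorem 4]{AY65}, which we state for Lie rings.

\begin{thm}[Adney and Yen]\label{AY}
Let $L$ be a Lie ring of $p$-power order and class $2$ without non-trivial abelian direct factors, with center $Z$ and with $W=[L,L]$ of exponent $p^b$. Let $p^d$ be the smaller of the exponents of $Z$ and $L/W$. If the central automorphisms of $L$ commute, then $\Omega_d(Z)=W+p^bL$, and either $d=b$ or $p^b(L/W)$ is cyclic.
\end{thm}

\begin{prop}\label{reduce}
Let $L\ne0$ be a Lie ring of $p$-power order and class at most $2$ such that $\Aut(L)$ is abelian of odd order. Then, in the above notation, $Y=\Omega_b(Z)$ equals $W+p^dL$, the pair $(L,Y)$ is standard, and $\Aut(L)=C(L)$.
\end{prop}

\begin{proof}
A non-trivial abelian direct factor could be inverted by an automorphism of order $2$. So Theorem \ref{AY} applies. If $d=b$, it gives $Y=W+p^bL$, and the pair is standard.

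Let $d>b$. Then $L/W$ is the direct sum of a cyclic group $\gen{\tilde\ell+W}$ of order at least $p^d$ and a group of exponent at most $p^b$. The group $\Omega_d(Z)=W+\gen{p^b\tilde\ell}$ has exponent $p^d$, so $\tilde\ell$ has order $p^{d+b}$. Hence $Y=W+\gen{p^d\tilde\ell}=W+p^dL$, and again the pair is standard.

In both cases $I=\Omega_d(Z)$. Every automorphism is central, so it has the form $1+\theta$ with $\theta\in\Hom(L/W,Z)$. Since $p^d\theta=0$, the map $\theta$ kills $Y$ and has image in $I$.
\end{proof}

\section{Abelian groups which are not automorphism groups}

In this section $(L,Y)$ is as in Proposition \ref{reduce}, and $\alpha_i=r_i(X)$, $\zeta_i=r_i(Y)$ for $i\le b$. We put $\alpha_{b+1}=0$. By Lemma \ref{central}, every compatible pair acts trivially on $Y$, $X/p^bX$ and $\Omega_b(X)$. We obtain restrictions by constructing pairs which do not.

The first lemma is known, and follows from the classification in \cite{Sc76}. We include a short proof.

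\begin{lemma}\label{iso}
Two alternating forms on an $n$-dimensional space over $\F_p$ have a common totally isotropic subspace of dimension $\lceil n/2\rceil$.
\end{lemma}

\begin{proof}
Let the forms be $B$ and $B'$, with $n>0$. If $B$ is degenerate, let $U$ be a line in its radical. Otherwise $B'=B(J\,\cdot\,,\cdot)$ with $J$ self-adjoint, and we let $U$ be a non-zero cyclic $J$-submodule. In both cases $U$ is totally isotropic for both forms, and its common orthogonal space $U^\perp$ has codimension at most $\dim U$. Now apply induction to $U^\perp/U$.
\end{proof}

A basis element of order $p^m\le p^b$ is said to have \emph{level} $m$, and $\ell$ has level $b$. Let $T_m$ be the subspace of $X/pX$ spanned by the basis elements of level $m$. The map $p^{m-1}\beta$ induces an alternating map on $T_m$ with values in $\Omega_1(Y)\cap p^{m-1}Y$, a space of dimension $\zeta_m$. Isotropy in $T_m$ refers to this map. After a change of basis, any given subspace of $T_m$ is spanned by basis elements. When $m=b<d$, this may require replacing $\ell$ by $\ell+x$, with $x$ in the span of the other basis elements.

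Put $\lambda=1+p^{b-1}$ if $b\ge2$, and $\lambda=-1$ if $b=1$. Thus $\lambda$ is a unit, $p^{b-1}$ divides $\lambda-1$, and $p^b$ does not.

\begin{lemma}\label{count}
Let $m\le b$ satisfy $\zeta_m=\zeta_b$. Let $\cU$ be a set of basis elements of level $m$ which spans a totally isotropic subspace of $T_m$. If $d>b$, assume that $m=b$ and $\ell\in\cU$. Let $\cV$ be the set of the remaining basis elements of level at least $m$, and put $a=|\cV|$ and $n=|\cU|+\alpha_{m+1}$. Then $2n<\zeta_b(a+1)$.
\end{lemma}

\begin{proof}
Let $S$ be spanned by the elements $(o(x)/p)x$, where $x$ runs over $\cU$ and the basis elements of level greater than $m$. Then $S$ is an $n$-dimensional subspace of $\Omega_1(X)\cap p^{m-1}X$. Moreover $\beta(S,S)=0$, and $\beta(S,x')=0$ for every basis element $x'\notin\cV$.

For $\nu\in\{1,\lambda\}$ and a function $D\colon\cV\to S$, let $h$ be multiplication by $\nu$, and define $g$ on the basis by
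\[
gx=x+Dx\quad(x\in\cV),\qquad gx=\nu x\quad(x\notin\cV).
\]
The map $g$ is triangular modulo $pX$, and so is an automorphism. If $x,x'\notin\cV$, then $p^{b-1}\beta(x,x')=0$ and \eqref{br} holds. It also holds if just one of $x,x'$ is in $\cV$. Condition \eqref{pw} holds for $x\notin\cV$. The remaining conditions, for $x,x'\in\cV$ and $o(x)=p^e$, are
\begin{align*}
\beta(Dx,x')+\beta(x,Dx')&=(\nu-1)\beta(x,x') &&\text{in }\Omega_1(Y)\cap p^{m-1}Y=p^{b-1}Y,\\
p^e\widetilde{Dx}&\equiv(\nu-1)\pi(x) &&\text{in }p^{e-1}Y/p^eY.
\end{align*}
Both spaces have dimension $\zeta_b$. So we have $\zeta_b\,a(a+1)/2$ linear equations over $\F_p$ in $an$ unknowns. For $\nu=1$ the system is homogeneous and can only have the zero solution. For $\nu=\lambda$ it has the same left-hand side and can have no solution. Hence there are more equations than unknowns.
\end{proof}

\begin{prop}\label{obstr}
The following statements hold.
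\begin{enumerate}
\item[(i)] $\zeta_b\ge2$.
\item[(ii)] If $d=b$ and $\zeta_m=2$, then $\alpha_m$ is even.
\item[(iii)] If $d>b$, then $\zeta_b\ge3$.
\item[(iv)] $\alpha_b\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $\zeta_b=1$, take a maximal totally isotropic subspace of $T_b$, containing $\ell$ if $d>b$. Then $n\ge a$ and $n\ge1$, contrary to Lemma \ref{count}.

(ii) Let $m$ be the largest index for which the claim fails. Then $\alpha_{m+1}$ is even, so $q=\dim T_m$ is odd. By Lemma \ref{iso} we may take $|\cU|=(q+1)/2$. Then $n=a+1$, contrary to Lemma \ref{count}.

(iii) Suppose that $\zeta_b=2$. Let $T'$ be the hyperplane of $T_b$ spanned by the basis elements other than $\ell$. By Lemma \ref{iso} there is a totally isotropic subspace $U$ of dimension $n=\lceil\alpha_b/2\rceil$, which we take inside $T'$ if $\alpha_b$ is even. If $U\not\subseteq T'$, we may assume that $\ell\in U$, and Lemma \ref{count} is contradicted as in (ii).

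So let $U\subseteq T'$ be spanned by $\cU$, and define $\cV$, $a$ and $S$ as before. Now $\ell\in\cV$ and $a\le n$. We use the same pairs with $\nu=1$. We take $D\ell\in S$, but allow $Dx\in S\oplus\gen{p^{d-1}\ell}$ for the other $x\in\cV$. The element $p^{d-1}\ell$ lies in the radical of $\beta$, so the conditions are as before. Condition \eqref{pw} is automatic for $\ell$, because $p^{d-1}Y=0$. Thus there are $a(a-1)+2(a-1)$ homogeneous equations in $an+a-1$ unknowns. The second number exceeds the first by $a(n-a)+1>0$. A non-zero solution moves an element of $\Omega_b(X)$ or moves $\ell$ modulo $p^bX$, a contradiction.

(iv) Since $[L,L]$ has exponent $p^b$, we have $\alpha_b\ge2$. Suppose that $x_1,x_2$ are the only basis elements of level $b$, and put $w=\beta(x_1,x_2)$. If $d>b$, then $p^{b-1}Y$ is generated by $p^{b-1}w$ and $p^{b-1}\pi(\ell)$, contrary to (iii). So $d=b$.

In $\bar Y=Y/(pY+\Omega_{b-1}(Y))$ we have $w\ne0$, and $\pi$ induces a linear map $T_b\to\bar Y$. We can choose $x_1,x_2$ so that, in $\bar Y$, either $\pi(x_2)=0$ or $\pi(x_2)\notin\gen{w,\pi(x_1)}$. Indeed, this is clear if the map is not injective or if $w$ is outside its image. Otherwise we take $\pi(x_1)\in\gen w$. Let $\epsilon$ be an endomorphism of $Y$ which induces on $\bar Y$ a projection fixing $w$ and $\pi(x_1)$ and killing $\pi(x_2)$. Let $g$ multiply $x_1$ by $\lambda$ and fix the other basis elements, and let $h=1+(\lambda-1)\epsilon$. Then \eqref{br} and \eqref{pw} hold and $g\ne1$, a contradiction.
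\end{proof}

\begin{proof}[Proof of Theorem A]
The group $G$ is nilpotent of class at most $2$, so $\Aut(G)$ is the direct product of the automorphism groups of the Sylow subgroups of $G$. A Sylow $2$-subgroup has no inner automorphisms of order $2$, so it is abelian, and it then has order at most $2$. Let $G_p$ be a non-trivial Sylow $p$-subgroup, with Lie ring $L$. By Proposition \ref{reduce} and Lemma \ref{central}, $\Aut(G_p)$ is a $p$-group with $n_i=\alpha_i\zeta_i$ for $i\le b$, and with $n_i=1$ for $b<i\le d$. So $b$ and $d$ have the meaning given in the introduction. The sequences $\max(\alpha_i,\zeta_i)$ and $\min(\alpha_i,\zeta_i)$ are non-increasing, and by Proposition \ref{obstr} they satisfy the three conditions of admissibility.
\end{proof}

\section{Groups $G$ with $\Aut(G)$ abelian: the case $\zeta_b\ge3$}

We shall describe $\beta$ by labelled graphs on a basis of $X$. Let $x,x'$ be basis elements of $X$, and let $z$ be a basis element of $Y$. An \emph{edge $xx'$ labelled $z$} contributes $p^jz$ to $\beta(x,x')$ and $-p^jz$ to $\beta(x',x)$. Here $j\ge0$ is least such that $o(p^jz)\le\min(o(x),o(x'))$. The map $\beta$ is the sum of the contributions of all edges. A basis element whose index is out of range is read as $0$, and edges involving it are omitted.

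Let $x^*\colon X\to\ZZ/p^b$ send $x$ to $p^b/o(x)$, or to $1$ if $o(x)>p^b$, and kill the other basis elements. Let $\beta_z$ be the $z$-component of $\beta$. We regard it as a form with values in $\ZZ/p^b$ by identifying $z$ with $p^b/o(z)$. If $o(x)\ge o(x')$ and $o(z)\ge o(x')$, then the edge $xx'$ contributes $x'^*$ to $\beta_z(x,\cdot)$, and a multiple of $x^*$ to $\beta_z(x',\cdot)$. A functional $\phi$ is called \emph{$g$-invariant} if $\phi g=\phi$.

Let $V$ have a basis $y_1,\dots,y_r$ with $p^b\ge o(y_1)\ge\dots\ge o(y_r)$, and put $\eta_j=y_j^*$. For $s=1,2$, let $B_s$ be the form defined by the edges $y_jy_{j+s}$ for all $j$, with a label of order at least $o(y_1)$. Then
\begin{equation}\label{chainform}
B_s(y_j,\cdot)=\eta_{j+s}+(\text{a multiple of }\eta_{j-s}).
\end{equation}

\begin{lemma}\label{chain}
Let $v\in V$ and $g\in\Aut(V)$.
\begin{enumerate}
\item[(a)] If $\eta_1(v)=0$ and $B_1(V,v)=0$, then $v=0$.
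\item[(b)] If $\eta_1(v)=\eta_2(v)=0$, and $B_1(y_j,v)=B_2(y_j,v)=0$ for all odd $j$ or for all even $j$, then $v=0$.
\item[(c)] If $g$ preserves $B_1$ and $B_2$, and $\eta_1,\eta_2$ are $g$-invariant, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), equation \eqref{chainform} gives $\eta_i(v)=0$ by induction on $i$. For (c), suppose that $\eta_1,\dots,\eta_{j+1}$ are invariant, where $j\ge1$. Then $B_1(y_j,\cdot)$ is invariant, so $B_1(gy_j-y_j,V)=0$, and $gy_j=y_j$ by (a). Hence $B_2(y_j,\cdot)$ is invariant, and therefore so is $\eta_{j+2}$.
\end{proof}

\begin{prop}\label{three}
Let $d\ge b$, and let $(\alpha_i)_{i\le b}$ and $(\zeta_i)_{i\le b}$ be non-increasing, with $\alpha_i\ge\zeta_i\ge3$ and $\alpha_b\ge11$. Then there is a standard pair $(L,Y)$ with $r_i(X)=\alpha_i$ and $r_i(Y)=\zeta_i$ for $i\le b$, such that $\Aut(L)=C(L)$.
\end{prop}

\begin{proof}
List bases of $X$ and $Y$, in order of non-increasing orders, as
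\[
\ell_1,\ell_2,e_1,e_2,\dots\qquad\text{and}\qquad z_1,z_2,z_3,u_1,u_2,\dots.
\]
Here $o(\ell_1)=p^d$, the elements $\ell_2,e_1,\dots,e_9,z_1,z_2,z_3$ have order $p^b$, and $o(u_i)\le o(e_{i+1})$. Put $y_j=e_{8+j}$ and $V=\gen{y_1,y_2,\dots}$. We take the following edges.
\begin{itemize}
\item Label $z_1$: $\ell_1e_1$, $e_1e_3$, $e_2e_6$, $e_3e_7$, $e_4e_5$, $e_4e_{10}$, and $y_jy_{j+2}$ for $j\ge1$.
\item Label $z_2$: $\ell_2e_2$, $e_1e_5$, $e_2e_4$, $e_3e_8$, $e_4e_9$.
\item Label $z_3$: $e_ie_{i+1}$ for $i\ge1$.
\item Labels $u_1,\dots,u_6$: the six pairs from $\{e_5,\dots,e_8\}$, one for each label.
\item Label $u_7$: $e_7y_1$.
\item Label $u_{7+j}$, for $j\ge1$: $e_5y_j$ if $j$ is odd, and $e_6y_j$ if $j$ is even.
\end{itemize}
Put $\pi(\ell_1)=z_3$, $\pi(\ell_2)=z_1+z_2$ and $\pi(e_1)=\pi(e_2)=z_1$, and let $\pi$ vanish on the other basis elements. This defines a standard pair with $[L,L]=Y$.

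The map $\beta$ factors through $\bar X=X/p^bX=L/I$. For $v\in\bar X$ put $a_i=\ell_i^*(v)$ and $v_i=e_i^*(v)$. We have the following values.
\[
\begin{array}{c|cc@{\qquad}c|cc}
x&\beta_{z_1}(x,v)&\beta_{z_2}(x,v)&x&\beta_{z_1}(x,v)&\beta_{z_2}(x,v)\\ \hline
\ell_1&v_1&0&e_5&-v_4&-v_1\\
\ell_2&0&v_2&e_6&-v_2&0\\
e_1&v_3-a_1&v_5&e_7&-v_3&0\\
e_2&v_6&v_4-a_2&e_8&0&-v_3\\
e_3&v_7-v_1&v_8&e_9&v_{11}&-v_4\\
e_4&v_5+v_{10}&v_9-v_2&&&
\end{array}
\]

\emph{Step 1. The group $\beta(\bar X,v)$ is cyclic if and only if $v\in\gen{\ell_1}\cup\gen{\ell_2}$.}
If all $v_i$ vanish, this group is $\gen{a_1z_1,a_2z_2}$ and the claim is clear. Otherwise, replacing $v$ by a multiple, we may assume that $pv_j=0$ for all $j$ and that there is a least $i$ with $v_i\ne0$. Let $w(x)$ be the projection of $\beta(x,v)$ to $\gen{z_1,z_2,z_3}$. Then $pw(x)=0$ for basis elements $x\ne e_1,e_2$. It suffices to find such an $x$, and an $x'$ with $w(x')\ne0$, such that some coordinate is non-zero in $w(x)$ and zero in $w(x')$. For $i=1,2,3,4$ the table shows that we may take
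\[
(x,x')=(e_5,\ell_1),\quad(e_6,\ell_2),\quad(e_8,e_7),\quad(e_9,e_5)
\]
respectively. For $i\ge5$ we use the $z_3$-coordinate and $x=e_{i-1}$. We take $x'=e_1,e_2,e_3,e_3,e_4,e_4$ for $i=5,\dots,10$ respectively, and $x'=e_{i-2}$ for $i\ge11$.

In particular $\beta$ is non-degenerate on $\bar X$, so $I$ is the center of $L$. Let $\gamma\in\Aut(L)$ induce $g$ on $\bar X$ and $h$ on $Y$. It is enough to prove that $g=1$.

\emph{Step 2. The map $h$ fixes $z_1,z_2,z_3$. The map $g$ fixes $\ell_1,\ell_2$ and preserves $E=\gen{e_1,e_2,\dots}$, and $e_1^*,e_2^*$ are $g$-invariant.}
By Step 1, $g$ permutes $\gen{\ell_1}$ and $\gen{\ell_2}$, so $h$ preserves $\gen{z_1,z_2}$. Recall that $p^dI=0$. If $g\ell_1\in\gen{\ell_2}$, then $hz_3=p^d\gamma\tilde\ell_1\in\gen{z_1+z_2}$, which is impossible. Hence $g\ell_i=\lambda_i\ell_i$ for units $\lambda_i$, and $hz_3=\lambda_1z_3$. Since $\beta(\ell_i,v)=v_iz_i$, there are units $\rho_i$ with $e_i^*g=\rho_ie_i^*$ and $hz_i=\lambda_i\rho_iz_i$ for $i=1,2$.

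Put $Q(v)=a_2(z_1+z_2)+(v_1+v_2)z_1$, and let $x\ne\ell_1$ be a basis element. Then $p^b\tilde x=Q(x)$. If $c$ is the coefficient of $\tilde\ell_1$ in $\gamma\tilde x$, it follows that $hQ(x)=cp^b\tilde\ell_1+Q(gx)$. Since $\gen{\tilde\ell_1}\cap Y=\gen{z_3}$, we conclude that
\[
\ell_1^*(gx)=0\qquad\text{and}\qquad Q(gx)=hQ(x).
\]
For $x=\ell_2$ this gives $\lambda_1\rho_1=\lambda_2\rho_2=\lambda_2$, so $\rho_2=1$. For $x=e_j$, the $z_2$-coordinate gives $\ell_2^*(ge_j)=0$. For $x=e_1$ and $x=e_2$, the $z_1$-coordinate then gives $\rho_1=\rho_2=\lambda_1\rho_1$. So all the $\lambda_i$ and $\rho_i$ equal $1$.

\emph{Step 3. The functionals $e_1^*,\dots,e_{10}^*$ are $g$-invariant on $E$.}
Let $i\le4$. Since $\beta(e_i,E)\subseteq\gen{z_1,z_2,z_3}$, we have $\beta(ge_i,gv)=\beta(e_i,v)$ for $v\in E$. Suppose that $\beta_{z_3}(e_i,\cdot)=e_{i+1}^*-e_{i-1}^*$ is invariant on $E$. Then $\beta_{z_3}(ge_i-e_i,E)=0$, so $ge_i=e_i$ by Lemma \ref{chain}(a) applied to $E$. Hence $\beta_{z_1}(e_i,\cdot)$ and $\beta_{z_2}(e_i,\cdot)$ are invariant on $E$. We apply this for $i=1,2,3,4$ in turn. By the table, it yields the invariance of $e_3^*$ and $e_5^*$, then of $e_4^*$ and $e_6^*$, then of $e_7^*$ and $e_8^*$, and finally of $e_9^*$ and $e_{10}^*$. It also shows that $g$ fixes $e_1,\dots,e_4$.

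\emph{Step 4. We have $g=1$.}
By Step 3, $g$ preserves $V$, and $\eta_1,\eta_2$ are invariant. On $V$ we have $\beta=B_1z_3+B_2z_1$, so $g$ is trivial on $V$ by Lemma \ref{chain}(c). Now let $5\le i\le8$ and $v=ge_i-e_i$. Then $v\in V$ and $\eta_1(v)=\eta_2(v)=0$. For all $j$ of one parity, no edge $e_iy_j$ has a label $u_s$. For these $j$ the element $\beta(e_i,y_j)$ is fixed by $h$, so $\beta(v,y_j)=0$. By Lemma \ref{chain}(b), $v=0$.
\end{proof}

\section{Groups $G$ with $\Aut(G)$ abelian: the case $\zeta_b=2$}

This case is more delicate, because for some sequences the linear system which has to be solved has exactly as many equations as unknowns. We begin with the generators of large order.

Let $T$ have a basis $x_j,x_j'$ $(1\le j\le k)$, where the orders $o(x_j)=o(x'_j)$ are non-increasing and equal $p^b$ for $j\le6$. Let $Y_0$ have a basis $z_1,z_2$ of elements of order $p^b$. Define $\beta^0\colon T\times T\to Y_0$ by the edges $x_jx'_j$ labelled $z_2$, and the edges $x_jx'_{j+1}$, $x_{j+1}x'_j$ and $x_3x'_3$ labelled $z_1$. Put $Q^0=x_1^*z_1+x_1'^*z_2$. The invariant $F$ in the next proof is the classical resolvent function of a Jacobi matrix.

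\begin{lemma}\label{ladder}
Let $\beta'$ be obtained from $\beta^0$ by adding to $\beta^0(x_j,x_j')$, for each $j\ge3$, an element $w_j\in Y_0$ with $o(w_j)<o(x_j)$. Let $g\in\Aut(T)$ and $h\in\Aut(Y_0)$ satisfy
\[
\beta^0(gv,gv')=h\beta'(v,v')\quad(v,v'\in T),\qquad Q^0g=hQ^0,
\]
and suppose that $h$ is diagonal modulo $p$. Then $g=1$, $h=1$ and all $w_j=0$.
\end{lemma}

\begin{proof}
The form $\beta'_{z_2}$ is a perfect pairing, so $\beta'_{z_1}=\beta'_{z_2}(J\,\cdot\,,\cdot)$ for an endomorphism $J$ of $T$. Put $m_n=x_1^*(J^nx_1)$. We have $Jx_1=x_2$, and modulo $p$ the map $J$ acts on $x_1,\dots,x_5$ as the adjacency matrix of a path with a loop at its third vertex. Hence, whatever the $w_j$ are,
\[
(m_0,m_1,m_2,m_3)=(1,0,1,0),\qquad m_4\equiv2,\quad m_5\equiv1\pmod p.
\]

Let $R=(\ZZ/p^b)[[\tau]]$. Let $\chi\colon Y_0\to R$ be additive, with $\chi(z_2)=\xi$ a unit and $\chi(z_1)=\sigma$ a non-unit. Then $\chi\beta'$ is a perfect alternating form on $T\otimes R$, and so it induces an alternating form on the dual module. Up to a fixed sign, the value of the latter on $(x_1^*,x_1'^*)$ is
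\[
F'(\chi)=x_1^*\big((\xi+\sigma J)^{-1}x_1\big)=\sum_{n\ge0}(-1)^nm_n\sigma^n\xi^{-n-1}.
\]
Define $F^0$ in the same way from $\beta^0$. The hypotheses on $(g,h)$ give
\begin{equation}\label{F}
F^0(\chi)=\det(h)\,F'(\chi h).
\end{equation}
We take $\xi=1$ and $\sigma=\tau$. If $hz_i\equiv h_iz_i\pmod p$, then the coefficients of $\tau^0$, $\tau^2$ and $\tau^5$ give $h_1\equiv h_2^2\equiv h_2^5\equiv1$. So $h\equiv1\pmod p$.

Suppose that $h=1+p^jH$ with $1\le j<b$, and write $Hz_1=c_1z_1+c_2z_2$ and $Hz_2=c_3z_1+c_4z_2$. Modulo $p^{j+1}$ and $\tau^4$, equation \eqref{F} says that
\[
(c_1+c_4)(1+\tau^2)-(c_4+c_3\tau)(1+3\tau^2)+(c_2+c_1\tau)(2\tau+8\tau^3)\equiv0\pmod{(p,\tau^4)}.
\]
So $c_1$, $2c_2-c_3$, $3c_1-2c_4$ and $8c_2-3c_3$ are divisible by $p$. As $p$ is odd, $H\equiv0\pmod p$. By induction, $h=1$.

Now $x_1^*$ and $x_1'^*$ are $g$-invariant. Suppose that $x_i^*$ and $x_i'^*$ are invariant for all $i\le j$. Since $\beta'_{z_2}(x_j,\cdot)$ is a multiple of $x_j'^*=\beta^0_{z_2}(x_j,\cdot)$, the element $gx_j$ is a multiple of $x_j$. As $x_j^*$ is invariant, $gx_j=x_j$. Similarly $gx'_j=x'_j$, and therefore $w_j=0$ if $j\ge3$. It follows that $\beta^0_{z_1}(x_j,\cdot)$ and $\beta^0_{z_1}(x'_j,\cdot)$ are invariant, and hence so are $x_{j+1}'^*$ and $x_{j+1}^*$. This completes the induction.
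\end{proof}

\begin{prop}\label{two}
Let $d=b$, and let $(\alpha_i)_{i\le b}$ and $(\zeta_i)_{i\le b}$ be non-increasing, with $\alpha_i\ge\zeta_i$ and $\alpha_b\ge22$. Suppose that, for some $f$ with $1\le f<b$, we have $\zeta_f=3$, and that $\zeta_i=2$ and $\alpha_i$ is even for $i>f$. Put $2k=\alpha_{f+1}$, and suppose that $\zeta_i<k$ whenever $\alpha_i=2k$. Then there is a standard pair $(L,Y)$ with $r_i(X)=\alpha_i$ and $r_i(Y)=\zeta_i$, such that $\Aut(L)=C(L)$.
\end{prop}

\begin{proof}
Write $X=T\oplus V$, where $T$ is spanned by the $2k$ basis elements of order greater than $p^f$, named as above, and $V$ has basis $y_1,y_2,\dots$. Let $Y$ have basis $z_1,z_2,u_1,u_2,\dots$. Both lists have non-increasing orders. The hypotheses give
\[
o(u_1)=p^f\ge o(y_1),\quad o(u_2)<p^f,\quad o(u_{k-2})\le o(y_1),\quad o(u_{2k-2+j})\le o(y_j).
\]
We say that we are in \emph{Case I} if $o(u_2)\ge o(y_2)$, and in \emph{Case II} otherwise.

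We give the basis of $T$ a second set of names. Put $v_0=x_1$ and $v_1=x_1'$. For $2\le j\le k$, put $(t_j,v_j)=(x_j,x'_j)$ if $j$ is even, and $(t_j,v_j)=(x'_j,x_j)$ if $j$ is odd. Let $\kappa_0,\dots,\kappa_{k-2}\in\{0,\dots,p-1\}$ be parameters, which will be chosen in Step 6. We add the following edges to those of $\beta^0$.
\begin{itemize}
\item[(a)] Label $z_2$: $v_0y_1$, $v_1y_2$, $v_2y_3$, and $y_jy_{j+2}$ for $j\ge1$.
\item[(b)] Label $u_1$: $v_ky_1$, and $y_jy_{j+1}$ for $j\ge1$.
\item[(c)] Label $u_2$: $v_3y_2$ and $v_4y_3$.
\item[(d)] Label $u_{k-2}$: $t_ky_1$. Label $u_{2k}$: $v_8y_2$. Label $u_{k-1+i}$, for $0\le i\le k$: $v_iy_1$, except that in Case II we use $v_{5+i}y_2$ instead for $i=0,1,2$.
\item[(e)] Label $u_{2k-2+j}$, for $j\ge3$: $v_9y_j$ if $j$ is odd, and $v_{10}y_j$ if $j$ is even.
\item[(f)] $\kappa_i$ copies of $x_{i+2}x'_{i+2}$ labelled $u_i$, for $1\le i\le k-2$, and $\kappa_0$ copies of $t_ky_1$ labelled $z_1$.
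\end{itemize}
Put $\pi(x_1)=z_1$, $\pi(x_1')=z_2$, $\pi(x_2)=u_1$ and $\pi(x_3)=u_2$. Let $u_{k-2},\dots,u_{2k}$ be the values of $\pi$ on $k+3$ further basis elements of $T$, and let $\pi$ vanish on the rest of the basis. This is possible since $k\ge11$. We obtain a standard pair. On $V$ we have $\beta_{u_1}=B_1$ and $\beta_{z_2}=B_2$.

Let $\gamma$ be an automorphism of $L$ which preserves $Y$ and induces the pair $(g,h)$. We shall show that $(g,h)$ is trivial if the $\kappa_i$ are suitably chosen. The homomorphism $Q\colon X\to Y$, $v\mapsto p^b\tilde v$, satisfies $Qg=hQ$.

For $m<b$, the \emph{$m$-th reduction} of our data consists of $X/\Omega_m(X)$ and $Y/\Omega_m(Y)$ with the induced $\beta$ and $\pi$. It is given by the same graph, with all orders divided by $p^m$ and the basis elements of order at most $p^m$ deleted. The pair $(g,h)$ induces a compatible pair of the reduction, because $\gamma$ acts on $(p^mL+Y)/\Omega_m(Y)$ and $p^mX\cong X/\Omega_m(X)$.

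\emph{Step 1. The pair is trivial in the $f$-th reduction.}
Consider $\bar X=X/(pX+\Omega_{b-1}(X))$, on which $\beta$ induces a map to $\bar Y=Y/(pY+\Omega_{b-1}(Y))=\gen{z_1,z_2}$. The map $Q$ induces maps from $\bar X$ to $\bar Y$ and to $Y/(pY+\Omega_{f-1}(Y))=\gen{z_1,z_2,u_1}$. Their kernels
\[
K=\ker x_1^*\cap\ker x_1'^*\qquad\text{and}\qquad K'=K\cap\ker x_2^*
\]
are preserved by $g$. Let $v\in\bar X$ satisfy $\beta(K',v)=0$. The $z_2$-components show that $v\in\gen{x_1,x_1',x_2'}$. Pairing with $x_2'$ and $x_3$, we then get $v\in\gen{x_1'}$. Conversely $\beta(K',x_1')=0$. So $g$ preserves $\gen{x_1'}$, and $h$ preserves $Q\gen{x_1'}=\gen{z_2}$ and $\beta(K,x_1')=\gen{z_1}$ in $\bar Y$. In the $f$-th reduction only $\beta^0$ and $Q^0$ remain, so Lemma \ref{ladder} applies with all $w_j=0$.

By downward induction, it now suffices to assume that the pair is trivial in the $(m+1)$-th reduction, where $0\le m<f$, and to show that it is trivial in the $m$-th. In Steps 2--4 we work in the $m$-th reduction without changing notation. Thus
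\[
g=1+D_T+D_V,\qquad h=1+E,
\]
where $D_T$, $D_V$ and $E$ have images in $\Omega_1(T)$, $\Omega_1(V)$ and $\Omega_1(Y)$ respectively. In particular $h$ fixes $pY$. Since $\Omega_1(T)\subseteq p^fT$, we have $\beta(\Omega_1(T),V)=0$ and $\beta(\Omega_1(T),X)\subseteq Y_0$. Also $g_0=1+D_V$ is an automorphism of $V$.

We record three facts. First, for a basis element $x\in T$, condition \eqref{pw} gives $E\pi(x)\in(o(x)/p)Y\subseteq Y_0$. The only labels which are not values of $\pi$ occur on the pairs $x_jx'_j$ with $5\le j<k$, and on the pairs in (e). For every other pair $x,x'$ of basis elements, we therefore have
\begin{equation}\label{clean}
\beta_{u_i}(gx,gx')=\beta_{u_i}(x,x')\quad\text{for all }i.
\end{equation}

Second, let $y\in V$ be a basis element of order $p^e$, and write $D_Ty=\sum c_x(o(x)/p)x$. Condition \eqref{pw} gives $p^{e-1}\sum c_x\pi(x)\in p^eY$. Since $z_1,z_2,u_1$ have order at least $p^e$, it follows that
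\begin{equation}\label{kill}
x_1^*(D_Ty)=x_1'^*(D_Ty)=x_2^*(D_Ty)=0.
\end{equation}

Third, on $T$ we have $\beta_{z_2}(t_j,\cdot)=\pm v_j^*$, while $\beta_{z_1}(t_j,\cdot)$ is $\pm t_{j+1}^*$ plus a combination of $t_{j-1}^*$ and $v_j^*$. Here $t_1=x_1'$, and $v_j^*$ occurs only for $j=3$. By induction on $j$, we obtain the following for any $w\in\Omega_1(T)$ which is killed by $x_1^*$, $x_1'^*$ and $x_2^*$:
\begin{equation}\label{test}
\beta(t_j,w)=0\ \ (2\le j<k)\quad\Longrightarrow\quad w\in\gen{v_k}\ \text{ and }\ \beta(t_k,w)=\pm v_k^*(w)z_2.
\end{equation}

\emph{Step 2. We have $D_Vx=0$ for every basis element $x\in T$ other than $v_9$, $v_{10}$ and $v_k$.}
Apply \eqref{clean} with $i=1$. The pairs $x,y_j$ give $B_1(D_Vx,V)=0$. The pair $x,v_k$ then gives $\eta_1(D_Vx)=0$. Now use Lemma \ref{chain}(a).

\emph{Step 3. We have $g_0=1$ and $B_1(D_Vv_k,V)=0$.}
For $i=0,1,2$, Step 2 and \eqref{kill} give $\beta_{z_2}(gv_i,gy_j)=\eta_{i+1}(g_0y_j)$. If $j\ge2$, or if we are in Case II, then $\beta(v_i,y_j)$ lies in $pY$ and is fixed by $h$. For these $j$ we get
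\[
\eta_s(g_0y_j)=\eta_s(y_j)\qquad(s=1,2,3).
\]
So in Case II the functionals $\eta_1,\eta_2,\eta_3$ are $g_0$-invariant. We claim that this also holds in Case I. In both cases, \eqref{clean} with $i=1$ for the pairs $v_k,y_j$ gives
\begin{equation}\label{vk}
\eta_1(y)+B_1(D_Vv_k,y)=\eta_1(g_0^{-1}y)\qquad(y\in V).
\end{equation}
In Case I we have $\beta_{u_2}(v_3,\cdot)=\eta_2$ and $\beta_{u_2}(v_4,\cdot)=\eta_3$ on $V$. So \eqref{clean} with $i=2$, for the pairs $v_3,y_j$ and $v_4,y_j$, shows that $\eta_2$ and $\eta_3$ are invariant. For the pair $v_3,v_k$ it gives $\eta_2(D_Vv_k)=0$, that is, $B_1(D_Vv_k,y_1)=0$. By \eqref{vk}, $\eta_1(g_0^{-1}y_1)=\eta_1(y_1)$. We know that $\eta_1g_0$ vanishes on $y_j$ for $j\ge2$, so it is a multiple of $\eta_1$. Hence $\eta_1g_0=\eta_1$, and the claim is proved.

By \eqref{clean}, $g_0$ preserves $B_1$. As in the proof of Lemma \ref{chain}(c), it follows that $g_0$ fixes $y_1$ and $y_2$. Hence $h$ fixes $\beta(y_1,y_2)$, and so it fixes the multiples $\beta(y_j,y_{j+1})$ of this element. It also fixes $\beta(y_j,y_{j+2})\in pY$. Thus $g_0$ preserves $B_2$, and $g_0=1$ by Lemma \ref{chain}(c). The second assertion now follows from \eqref{vk}.

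\emph{Step 4. We have $D_Ty_j=0$ for $j\ge2$, and $D_Vv_9=D_Vv_{10}=0$.}
Let $j\ge2$. Since $\beta(t_i,y_j)=0$, Steps 2 and 3 give $\beta(t_i,D_Ty_j)=0$ for $2\le i\le k$. So $D_Ty_j=0$ by \eqref{kill} and \eqref{test}.

Now let $x\in\{v_9,v_{10}\}$ and $w=D_Vx$. By \eqref{clean} with $i=1$ and Step 3, the pairs $x,v_k$ and $x,y_1$ give $\eta_1(w)=\eta_2(w)=0$. If $j\ge2$ and $xy_j$ is not an edge, then $\beta(w,y_j)=0$. For $x=v_9$ this covers all even $j$. For $x=v_{10}$ it covers $j=2$ and all odd $j\ge3$. In that case $j=2$ gives $\eta_3(w)=0$, so that $B_1(y_1,w)=B_2(y_1,w)=0$ as well. In both cases $w=0$ by Lemma \ref{chain}(b).

\emph{Step 5. Passage to a linear system.}
By Steps 2--4, the image of $g-1$ in the reduction lies in $\Omega_1(T)+\gen{D_Vv_k}$, and $\beta$ vanishes on this subgroup. We now return to the original data, and write
\[
D=p^m(g-1),\qquad E=p^m(h-1).
\]
These maps have images in $\Omega_1(X)$ and $\Omega_1(Y)$, and we must show that they vanish. When we expand \eqref{br} and multiply by $p^m$, the quadratic term disappears. So
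\begin{equation}\label{lin}
\beta(Dx,x')+\beta(x,Dx')=E\beta(x,x'),\qquad QD=EQ.
\end{equation}
By Lemma \ref{chain}(a), the group $\{s\in\Omega_1(V)\mid B_1(s,V)=0\}$ is zero or is generated by an element $s$ with $\eta_1(s)=p^{b-1}$. By Steps 2--4, $D$ has the following form.
\begin{itemize}
\item $Dy_j=0$ for $j\ge2$, and $Dy_1\in\Omega_1(T)$ is killed by $x_1^*$, $x_1'^*$ and $x_2^*$.
\item $D=D'$ on the basis of $T$, for some $D'\colon T\to\Omega_1(T)$, except that $Dv_k=D'v_k+\mu s$ with $\mu\in\F_p$. We put $\mu=0$ if $s$ does not exist.
\end{itemize}
Also $EY_0=QD\gen{x_1,x_1'}\subseteq Y_0$.

Let $\epsilon_i\in\Omega_1(Y_0)$ be the $Y_0$-component of $Eu_i$. Apply \eqref{lin} to the pairs $t_j,y_1$. By \eqref{test}, we get $\epsilon_{k-2}=\varepsilon p^{b-1}z_2$ for some $\varepsilon\in\F_p$, and $Dy_1=\pm\varepsilon(o(v_k)/p)v_k$. Let $\mathbf{x}\in\F_p^{2k-4}$ be the vector formed by the coordinates of $\epsilon_1,\dots,\epsilon_{k-3}$, together with $\varepsilon$ and $\mu$.

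Next apply \eqref{lin} to the other pairs in (d) and (e). If the edge labelled $u_i$ ends in some $y_j$ with $j\ge2$, then $\epsilon_i=0$. If it is $v_jy_1$ with $j<k$, then $\epsilon_i=\beta(v_j,Dy_1)$. If it is $v_ky_1$, the same holds up to terms linear in $\mu$ and $\epsilon_1$. Thus every $\epsilon_i$ with $i\ge k-2$ is a linear function of $\epsilon_1$, $\varepsilon$ and $\mu$, and this function does not involve the parameters $\kappa_j$.

\emph{Step 6. Choice of the parameters.}
Let $\mathcal H$ be the space of pairs consisting of an alternating map $T\times T\to\Omega_1(Y_0)$ and a homomorphism $T\to\Omega_1(Y_0)$. It has dimension $4k^2+2k$. Define a linear map $\delta$ to $\mathcal H$, on the space $\Hom(T,\Omega_1(T))\oplus\Hom(Y_0,\Omega_1(Y_0))$ of dimension $4k^2+4$, by
\[
\delta(D',E')=\big(\beta^0(D'\cdot\,,\cdot)+\beta^0(\cdot\,,D'\cdot)-E'\beta^0,\ \ Q^0D'-E'Q^0\big).
\]
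Let $\omega_j$ be the alternating $\F_p$-valued form which is $1$ on $(x_j,x'_j)$ and $0$ on the other pairs of basis elements. We identify $\omega_jw$ with $(\omega_jw,0)\in\mathcal H$. If $\delta(D',E')=\sum_{j\ge3}\omega_jw_j$ with $w_j\in\Omega_1(Y_0)$, then Lemma \ref{ladder} applies to $g=1+D'$ and $h=1+E'$. It shows that $D'$, $E'$ and all $w_j$ vanish. Hence $\delta$ is injective, and the $2k-4$ elements $\omega_jp^{b-1}z_i$, with $3\le j\le k$ and $i=1,2$, form a basis of its cokernel.

Now take the $Y_0$-components of \eqref{lin} on $T$. They give
\[
\delta(D',E|_{Y_0})=\sum_{i=1}^{k-2}\kappa_i\,\omega_{i+2}\,\epsilon_i\ \pm\ \kappa_0\mu\,\omega_k\,p^{b-1}z_1+N(\mathbf{x}).
\]
Here $N(\mathbf{x})$ collects the terms $\mu\beta(v_i,s)$ from the edges in (a), and the terms $\epsilon_i$ which arise in $EQ$ from the values $\pi(x)=u_i$. By Step 5, $N$ is a linear map which is determined by the orders of the basis elements and by $\pi$, and is independent of $m$ and of the $\kappa_j$. It does not involve $\epsilon_3,\dots,\epsilon_{k-3}$. In the cokernel of $\delta$ we obtain
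\[
\big(\operatorname{diag}(\kappa_1,\kappa_1,\dots,\kappa_{k-3},\kappa_{k-3},\kappa_{k-2},\pm\kappa_0)+N\big)\mathbf{x}=0.
\]
The determinant of this square matrix is a non-zero polynomial in the $\kappa_j$, of degree at most $2<p$ in each of them. So it does not vanish identically on $\F_p$. We choose the $\kappa_j$ so that it is non-zero. Then $\kappa_3,\dots,\kappa_{k-3}$ are non-zero. Since $z_1,z_2,u_1,u_2\in Q(X)$, the list of edges now shows that
\begin{equation}\label{char}
Y=[L,L]+p^bL.
\end{equation}

For this choice we have $\mathbf{x}=0$. Hence $\mu=0$ and $Dy_1=0$, and $D'=0$ because $\delta$ is injective. So $D=0$, and then $E=0$ by \eqref{lin} and \eqref{char}. This completes the induction, and shows that every compatible pair is trivial. By \eqref{char}, every automorphism of $L$ preserves $Y$. Therefore $\Aut(L)=C(L)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The condition is necessary by Theorem A. Conversely, let $A$ be admissible with $n_b>100$. By Lemma \ref{central} and the Baer correspondence, it suffices to find a factorization $n_i=\alpha_i\zeta_i$ to which Proposition \ref{three} or Proposition \ref{two} applies. If $\zeta_b\ge3$, then $\alpha_b\ge11$ and Proposition \ref{three} applies.

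Let $\zeta_b=2$, so that $d=b$ and $\alpha_b>50$. Let $f\ge0$ be the number of indices $i$ with $\zeta_i>2$, and put $2k=\alpha_{f+1}$. If $f=0$ or $\zeta_f\ge4$, replace $(\alpha_i,2)$ by $(\alpha_i/2,4)$ for all $i>f$. Then Proposition \ref{three} applies.

So let $\zeta_f=3$. Suppose that $\alpha_m=2k$ and $\zeta_m\ge k$ for some $m$, and take the largest such $m$. For $i>m$ the number $\alpha_i$ is even, $2\zeta_i<\alpha_m$ and $\alpha_i/2\le\zeta_m$. Replace $(\alpha_i,\zeta_i)$ by $(2\zeta_i,\alpha_i/2)$ for $i>m$, and then pass to the termwise maximum and minimum. The new sequences are non-increasing and end with $(\alpha_b/2,4)$, so Proposition \ref{three} applies. If there is no such $m$, then Proposition \ref{two} applies.
\end{proof}

\section{The number of abelian automorphism groups}

We use the estimate $\log P(N)=\pi\sqrt{2N/3}+O(\log N)$ of G. H. Hardy and S. Ramanujan \cite{HR18} for the partition function.

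\begin{proof}[Proof of Corollary C]
Put $M=\lfloor N/3\rfloor$. For each admissible group of order $p^N$, fix sequences as in the definition. Each $n_i$ with $i\le b$ is a multiple of $\zeta_i$, and is a multiple of $4$ if $\zeta_i=2$. So $n_i$ is determined by $\zeta_i$ and $\lfloor n_i/3\rfloor$. The numbers $\lfloor n_i/3\rfloor$ form a partition of an integer which is at most $M$. Since $\sum\zeta_i^2\le N$, the sequence $(\zeta_i)$ takes at most $(3N)^{1/3}$ different values. Hence there are $\exp(O(N^{1/3}\log N))$ possibilities for it. By Theorem A,
\[
\log a_p(N)\le\log P(M)+O(N^{1/3}\log N).
\]

Conversely, let $(\alpha_i)_{i\le b}$ be a partition of $M$ into parts which are all at least $34$. Take $\zeta_i=3$ and $d=b+N-3M$. This defines an admissible group of order $p^N$ and top rank at least $102$, which is an automorphism group by Theorem B. Different partitions give different groups. Now take any partition of $M$ which has a part of size at least $34$, delete the parts smaller than $34$, and add their sum to the largest part. This operation is at most $(M+1)^{33}$ to one, and at most $(M+1)^{33}$ partitions have no part of size at least $34$. Hence $\log a_p(N)\ge\log P(M)-O(\log N)$. Since $\log P(M)=\frac\pi3\sqrt{2N}+O(\log N)$, the corollary follows.
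\end{proof}

\end{document}
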